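\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\lin}{\operatorname{span}}
\DeclareMathOperator{\card}{card}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\allowdisplaybreaks

\begin{document}
\title[Sharp conditions for unconditionality]{Local orthonormal systems:\\
sharp conditions for unconditionality in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a filtration $(\F_n)$ on a probability space and a linear space $S$ of
square integrable functions. Let $P_n$ be the orthoprojector onto the functions
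that belong to $S$ locally with respect to $\F_n$. Gulgowski, Kamont and
Passenbrunner proved that the differences $P_n-P_{n-1}$ are unconditional in
$L^p$, $1<p<\infty$, if the filtration is binary, $S$ is finite-dimensional, and
the $L^1$- and $L^\infty$-norms on $S$ are uniformly comparable on atoms.

We prove unconditionality in $L^p$ and $L^{p'}$, $p>2$, for every filtration and
for $S$ of any dimension, assuming only a reverse H\"older inequality with the
same exponent $p$. The bound does not depend on the dimension, and its order in
the reverse H\"older constant is optimal. For finite-dimensional $S\subset L^p$
we then remove this assumption too: the differences are unconditional if and
only if the operators $P_n$ satisfy Stein's inequality. Uniform boundedness of
$(P_n)$ suffices in weighted $L^2$-spaces, but it does not suffice in $L^p$ for
any $p\neq2$, already when $\dim S=2$.
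\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $(\F_n)_{n\geq0}$ is a filtration on a probability space
$(\Omega,\F,\mathbb P)$. We write $|A|=\mathbb P(A)$, and $\E_n$ stands for the
conditional expectation given $\F_n$. For a nonzero linear space $S\subset L^2$,
real or complex, put $S_{-1}=\{0\}$ and
\[
 S_n=\overline{\lin}_{L^2}\{\one_As: A\in\F_n,\ s\in S\},\qquad n\geq0.
\]
Let $P_n$ be the orthoprojector onto $S_n$ and $D_n=P_n-P_{n-1}$. For
$1<p<\infty$, let $\beta_p\in[1,\infty]$ be the least constant such that
\[
 \Big\|\sum_{n\leq N}\pm D_nf\Big\|_p\leq\beta_p\|f\|_p
\]
for all $N$, all signs and all $f\in L^2\cap L^p$. If $\beta_p<\infty$, then
$\sum_nD_nf$ converges unconditionally in the reflexive space $L^p$ for every
$f\in L^p$. We have $\beta_2=1$ and, by duality, $\beta_p=\beta_{p'}$ with
$p'=p/(p-1)$, so it is enough to study $p>2$. When $S$ consists of the constants,
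$P_n=\E_n$ and $\beta_p<\infty$ is D.~Burkholder's theorem, see \cite{Bu}.

The filtration is \emph{binary} if $\F_0$ is trivial and each $\F_n$ arises from
$\F_{n-1}$ by cutting a single atom $A_n$ into atoms $A_n',A_n''$ with
$0<|A_n'|\leq|A_n''|$. If also $\dim S=k<\infty$, choose an orthonormal basis in
each space $S_n\ominus S_{n-1}$ and list these bases one after another. The
resulting sequence $(\psi_m)$ is a \emph{local orthonormal system}.
J.~Gulgowski, A.~Kamont and M.~Passenbrunner \cite[Theorem 1.1]{GKP} proved that
\begin{equation}\label{eq:fine}
 \Big\|\sum_{m\leq M}\pm\langle f,\psi_m\rangle\psi_m\Big\|_p\leq C\|f\|_p,
 \qquad 1<p<\infty,
\end{equation}
provided that $S\subset L^\infty$ and that every atom $A$ satisfies the
Remez-type inequality
\begin{equation}\label{eq:remez}
 |\{\omega\in A:|s(\omega)|\geq c_1\|s\|_{L^\infty(A)}\}|\geq c_2|A|,\qquad s\in S.
\end{equation}
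Their constant depends on $p$, $c_1$, $c_2$ and $k$.

We first replace \eqref{eq:remez} by the weaker reverse H\"older inequality
\begin{equation}\label{eq:RH}
 (\E_n|s|^p)^{1/p}\leq\Lambda\,(\E_n|s|^2)^{1/2},\qquad s\in S,\ n\geq0,
\end{equation}
for one exponent $p>2$ and a constant $\Lambda\geq1$. The filtration need not be
atomic, and $S$ may be infinite-dimensional and contain unbounded functions.
Below, $C_p$ denotes constants that depend only on $p$.

\begin{thm}\label{thm:main}
Let $2<p<\infty$, and let $(\F_n)$ and $S$ be arbitrary.
\begin{enumerate}
\item If \eqref{eq:RH} holds, then $\beta_p=\beta_{p'}\leq C_p\Lambda^p$. The
exponent of $\Lambda$ cannot be lowered, even for $\dim S=1$.
\item Suppose that for some constant $L$,
\begin{equation}\label{eq:L1L2}
 (\E_n|s|^2)^{1/2}\leq L\,\E_n|s|,\qquad s\in S,\ n\geq0.
\end{equation}
Then the following are equivalent: $\beta_p<\infty$; the operators $P_n$ are
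uniformly bounded on $L^p$; inequality \eqref{eq:RH} holds for some $\Lambda$.
\end{enumerate}
\end{thm}

For binary filtrations we may also act arbitrarily inside each space
$S_n\ominus S_{n-1}$. By \cite[Section 9]{GKP}, this is impossible once atoms are
cut into three pieces.

\begin{thm}\label{thm:binary}
Let $2<p<\infty$, let $(\F_n)$ be binary and assume \eqref{eq:RH}. If $T_n$ is a
linear contraction of the Hilbert space $S_n\ominus S_{n-1}$ for each $n$, then
\[
 \Big\|\sum_{n\leq N}T_nD_nf\Big\|_q\leq C_p\Lambda^{p+1}\|f\|_q,\qquad q\in\{p,p'\}.
\]
In particular, \eqref{eq:fine} holds in $L^p$ and $L^{p'}$ with the constant
$C_p\Lambda^{p+1}$, whatever the dimension of $S$. In a bound for \eqref{eq:fine}
that is independent of the dimension, the exponent $p+1$ cannot be lowered.
\end{thm}

One would like to have no assumption on $S$ at all. The natural guess is that,
for finite-dimensional $S$, uniform boundedness of $(P_n)$ always implies
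unconditionality. This is true under \eqref{eq:L1L2}, and it is true for
$\dim S=1$ (Remark~\ref{rem:one}). In general it is false.

\begin{thm}\label{thm:counter}
There are a binary filtration and a two-dimensional space $S\subset L^\infty$ such
that $\|P_n:L^p\to L^p\|\leq28$ for all $n$ and all $1\leq p\leq\infty$, but
$\beta_p=\infty$ for every $p\in(1,\infty)\setminus\{2\}$.
\end{thm}

The correct condition is the analogue of E.~Stein's martingale inequality
\cite{St}. Let $\kappa_p$ be the least constant such that
\begin{equation}\label{eq:stein}
 \Big\|\Big(\sum_j|P_{n_j}f_j|^2\Big)^{1/2}\Big\|_p
 \leq\kappa_p\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p
\end{equation}
for all finite families of functions $f_j\in L^p$ and indices $n_j$.

\begin{thm}\label{thm:char}
Let $2<p<\infty$, let $(\F_n)$ be arbitrary and let $S\subset L^p$ have dimension
$k<\infty$. Then $\beta_p<\infty$ if and only if $\kappa_p<\infty$. More precisely,
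with an absolute constant $C$,
\[
 \kappa_p\leq C_p\beta_p^2,\qquad \beta_p\leq(C\kappa_p)^{8k}.
\]
\end{thm}

The corresponding statement for the systems $(\psi_m)$ is
Remark~\ref{rem:fine}. The first inequality is a standard property of
unconditional decompositions. The second has no analogue for general nested
orthoprojectors: Fourier partial sums satisfy \eqref{eq:stein}, but the
trigonometric system is conditional. We deduce it from
Theorem~\ref{thm:weighted}, which says that the guess above is true in every
weighted $L^2$-space. We do not claim that the constants in
Theorem~\ref{thm:char}, or the dependence of $C_p$ on $p$, are optimal.

The closest earlier work is \cite{GKP}. It also treats filtrations with a bounded
number of children per atom, by refining them to binary ones. E.~Sawyer and
B.~Wick \cite{SW} proved square function estimates for Alpert wavelets, that is,
for polynomials on dyadic cubes, with respect to doubling measures. Piecewise
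polynomial analogues of martingales are studied further in \cite{Pa}. The proof
in \cite{GKP} rests on pointwise bounds by conditional expectations and on a weak
type $(1,1)$ estimate, and neither is available under \eqref{eq:RH}. We use
instead sparse stopping times, in the manner of M.~Lacey \cite{La}, and the
counting of jumps known from proofs of L\'epingle's inequality by G.~Pisier and
Q.~Xu \cite{PX} and J.~Bourgain \cite{Bo}. Theorem~\ref{thm:weighted} is a
relative of the matrix $A_2$ theorem of S.~Treil and A.~Volberg \cite{TV}. Its
proof borrows from A.~Culiuc and S.~Treil \cite{CT}, who credit F.~Nazarov, the
idea of using the rational dependence of an inverse matrix on a parameter. The
passage from \eqref{eq:stein} to weights is due to J.~L.~Rubio de Francia
\cite{RdF}. The example in Theorem~\ref{thm:counter} was suggested by the matrix
weight constructed in \cite{NPST}.

We proceed as follows. Section~\ref{sec:examples} gives examples for
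\eqref{eq:RH}. Sections~\ref{sec:decomp} and~\ref{sec:uncond} contain the
estimates of Theorem~\ref{thm:main}. Section~\ref{sec:binary} contains those of
Theorem~\ref{thm:binary} and extends the democracy theorem of \cite{GKP}. The
optimality of both exponents is shown in Section~\ref{sec:sharp}.
Section~\ref{sec:weighted} deals with weighted spaces, and
Section~\ref{sec:general} proves Theorems~\ref{thm:char} and~\ref{thm:counter}.

\section{Examples}\label{sec:examples}

\begin{example}
Inequality \eqref{eq:remez} gives
$\|s\|_{L^\infty(A)}^2\leq(c_1^2c_2|A|)^{-1}\int_A|s|^2$. Hence it implies
\eqref{eq:RH} for every $p>2$, with $\Lambda=(c_1^2c_2)^{1/p-1/2}$, and
Theorem~\ref{thm:binary} contains \cite[Theorem 1.1]{GKP}. It also implies
$\sum_i|e_i|^2\leq(c_1^2c_2)^{-1}$ for an orthonormal basis $(e_i)$ of $S$, and so
$k\leq(c_1^2c_2)^{-1}$. Thus \eqref{eq:remez} never holds with fixed constants
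for spaces of growing dimension.
\end{example}

\begin{example}
Let $\mathbb P$ be a log-concave probability measure on $\mathbb R^d$, for instance
a Gaussian measure or the uniform measure on a convex body. Let each $\F_n$ be
generated by an at most countable partition into convex sets, and let $S$ be the
space of polynomials of degree at most $r$. A.~Carbery and J.~Wright
\cite[Theorem 7]{CW} proved that $\|s\|_{L^p(\nu)}\leq(Cp)^r\|s\|_{L^2(\nu)}$ for
$s\in S$, $p>2$ and every log-concave probability measure $\nu$, with an absolute
constant $C$. Restrictions of $\mathbb P$ to convex sets are log-concave, so
\eqref{eq:RH} holds with $\Lambda=(Cp)^r$. Consequently, piecewise polynomial
expansions on convex partitions are unconditional with a constant that depends
only on $p$ and the degree, and not on the number of variables.
\end{example}

\begin{example}
Let $\Omega=(0,1)$, let $\F_0$ be trivial, let all atoms be intervals and let
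$S=\lin\{t^{-\gamma}\}$ with $0<\gamma<1/2$. If $p<1/\gamma$, the mean of
$t^{-\gamma p}$ over $(a,b)$ is comparable to $b^{-\gamma p}$, so \eqref{eq:RH}
holds. If $p\geq1/\gamma$, then $P_0$ is unbounded on $L^p$. Hence, for $p>2$, we
have $\beta_p<\infty$ exactly when $p<1/\gamma$.
\end{example}

\section{A decomposition by stopping times}\label{sec:decomp}

From now on $2<p<\infty$. Unless stated otherwise, the constants implied by
$\lesssim$, $\gtrsim$ and $\simeq$ depend only on $p$. Given $g\in S_N$, we write
$g_n=P_ng$ and $g_\infty=g$. Stopping times take values in
$\{0,\dots,N\}\cup\{\infty\}$, and $\inf\emptyset=\infty$.

For $A\in\F_n$ and $m\geq n$, multiplication by $\one_A$ is an orthoprojector that
leaves $S_m$ invariant. Therefore
\begin{equation}\label{eq:commute}
 P_m(\one_Af)=\one_AP_mf,\qquad A\in\F_n,\ m\geq n.
\end{equation}

\begin{lem}\label{lem:basic}
Let $f\in L^2$ and $g\in S_N$.
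\begin{enumerate}
\item $\E_n|P_nf|^2+\E_n\sum_{m>n}|D_mf|^2\leq\E_n|f|^2$.
\item For stopping times $\sigma\leq\tau$,
$\E_\sigma|g_\tau-g_\sigma|^2=\E_\sigma\sum_{\sigma<n\leq\tau}|D_ng|^2$.
\item Each of \eqref{eq:RH} and \eqref{eq:L1L2} extends from $s\in S$ to $s\in S_n$.
In particular, \eqref{eq:RH} implies
$\E_n|P_nf|^p\leq\Lambda^p(\E_n|f|^2)^{p/2}$ and $\|P_nf\|_p\leq\Lambda\|f\|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:commute}, item (1) is Bessel's inequality for the functions
$\one_Af$, $A\in\F_n$. If $A\in\F_\sigma$, then
$A\cap\{\sigma<n\leq\tau\}\in\F_{n-1}$. The functions
$\one_{A\cap\{\sigma<n\leq\tau\}}D_ng$ thus lie in the mutually orthogonal spaces
$S_n\ominus S_{n-1}$, which gives (2). The inequalities in (3) are clear for
finite sums $\sum_i\one_{B_i}s_i$ with disjoint $B_i\in\F_n$ and $s_i\in S$. Every
$s\in S_n$ is an a.e.\ limit of such sums $s^{(l)}$ with
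$\E_n|s^{(l)}-s|^2\to0$ a.e., and we pass to the limit using the conditional
Fatou lemma.
\end{proof}

For the rest of this section assume \eqref{eq:RH}. Fix $g\in S_N$ and a strictly
positive function $b\in L^p$ such that
\begin{equation}\label{eq:b}
 \E_n\sum_{m>n}|D_mg|^2\leq B_n^2:=\E_nb^2,\qquad 0\leq n\leq N.
\end{equation}
On sequences $x=(x_n)_{n=0}^N$ we use the norm
\[
 V(x)=\Big(\max_n|x_n|^p+\sum_{n=1}^N|x_n-x_{n-1}|^p\Big)^{1/p}.
\]
For a stopping time $\sigma$, define
\[
 \sigma^+=\inf\{n:\sigma<n\leq N,\ \E_n|g_n-g_\sigma|^2>4B_\sigma^2\}.
\]

\begin{lem}\label{lem:chain}
We have $\mathbb P(\sigma^+<\infty\mid\F_\sigma)\leq1/4$, and the sequence
$x_n=\one_{\{\sigma\leq n<\sigma^+\}}(g_n-g_\sigma)$ satisfies
\[
 \E V(x)^p\lesssim\Lambda^p\,\E\big(\one_{\{\sigma<\infty\}}B_\sigma^p\big).
\]
\end{lem}

\begin{proof}
We work on the set $\{\sigma<\infty\}$. For each integer $l\geq0$, define stopping
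times by $\rho^l_0=\sigma$ and
\[
 \rho^l_{i+1}=\inf\{n:\rho^l_i<n\leq N,\ \E_n|g_n-g_{\rho^l_i}|^2>4^{1-l}B_\sigma^2\}.
\]
Let $J_l$ be the random set of finite values among $\rho^l_1,\rho^l_2,\dots$. By
Lemma~\ref{lem:basic}(2) and \eqref{eq:b},
\[
 4^{1-l}B_\sigma^2\,\E_\sigma\card J_l
 \leq\sum_i\E_\sigma|g_{\rho^l_{i+1}}-g_{\rho^l_i}|^2
 =\E_\sigma\sum_{n>\sigma}|D_ng|^2\leq B_\sigma^2.
\]
Hence $\E_\sigma\card J_l\leq4^{l-1}$. Since $\rho^0_1=\sigma^+$, the case $l=0$
proves the first assertion.

For $n\geq\sigma$, let $\pi_l(n)$ be the largest of the times $\rho^l_i$ that does
not exceed $n$, and put
\[
 y^l_n=\one_{\{\sigma\leq n<\sigma^+\}}(g_{\pi_l(n)}-g_\sigma).
\]
Then $y^l_n\in S_n$ and $y^0=0$. By the definition of the stopping times,
\begin{equation}\label{eq:approx}
 (\E_n|x_n-y^l_n|^2)^{1/2}\leq2^{1-l}B_\sigma\one_{\{\sigma\leq n\}}.
\end{equation}
Let $u^l=y^{l+1}-y^l$. Inequality \eqref{eq:approx} and
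Lemma~\ref{lem:basic}(3) give
\[
 \E_n|u^l_n|^p\leq(3\Lambda2^{-l}B_\sigma)^p\one_{\{\sigma\leq n\}}.
\]
The sequence $u^l$ vanishes for $n\leq\sigma$ and for $n\geq\sigma^+$. In between,
it changes its value only at times in $J=J_l\cup J_{l+1}$. So it consists of
constant blocks, each nonzero block starts at a time in $J$, and
\[
 V(u^l)^p\leq(1+2^p)\sum_{n\in J}|u^l_n|^p.
\]
Since $\{n\in J\}\in\F_n$, we obtain
\[
 \E V(u^l)^p\lesssim\Lambda^p2^{-lp}\,\E\big(\one_{\{\sigma<\infty\}}B_\sigma^p\card J\big)
 \lesssim\Lambda^p2^{-l(p-2)}\,\E\big(\one_{\{\sigma<\infty\}}B_\sigma^p\big).
\]
By \eqref{eq:approx}, $x=\sum_{l\geq0}u^l$ with convergence in $L^2$. As $p>2$,
Minkowski's inequality and Fatou's lemma complete the proof.
\end{proof}

We now iterate. Put $\tau_0=0$, $\tau_{j+1}=\tau_j^+$, $\Omega_j=\{\tau_j<\infty\}$ and
\[
 x^j_n=\one_{\{\tau_j\leq n<\tau_{j+1}\}}(g_n-g_{\tau_j}).
\]
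Note that $\Omega_j$ is empty for $j>N$.

\begin{prop}\label{prop:decomp}
For every $h\in L^p$,
\begin{equation}\label{eq:sparse}
 \sum_j\E\big[\one_{\Omega_j}(\E_{\tau_j}|h|^2)^{p/2}\big]\lesssim\|h\|_p^p.
\end{equation}
Moreover,
\begin{equation}\label{eq:xj}
 \sum_j\E V(x^j)^p\lesssim\Lambda^p\|b\|_p^p.
\end{equation}
\end{prop}

\begin{proof}
By the first assertion of Lemma~\ref{lem:chain}, replacing $\Omega_j$ by
$\Omega_j\setminus\Omega_{j+1}$ in \eqref{eq:sparse} costs at most a factor $4/3$.
The latter sets are disjoint, so the sum is at most
$\frac43\E\sup_n(\E_n|h|^2)^{p/2}$. Doob's inequality in $L^{p/2}$ gives
\eqref{eq:sparse}. Inequality \eqref{eq:xj} follows from Lemma~\ref{lem:chain} and
\eqref{eq:sparse} with $h=b$.
\end{proof}

\section{Unconditionality of the differences $D_nf$}\label{sec:uncond}

We recall a lemma of A.~Garsia \cite{Ga}, together with its short proof.

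\begin{lem}\label{lem:garsia}
Let $r>1$ and let $X_1,\dots,X_N,Y\in L^r$ be nonnegative. If
$\E_{m-1}\sum_{n\geq m}X_n\leq\E_{m-1}Y$ for all $m$, then
$\|\sum_n\E_{n-1}X_n\|_r\leq r\|Y\|_r$.
\end{lem}

\begin{proof}
With $Z_0=0$ and $Z_n=\sum_{m\leq n}\E_{m-1}X_m$, we have
\[
 Z_N^r\leq r\sum_nZ_n^{r-1}(Z_n-Z_{n-1})
 =r\sum_m(Z_m^{r-1}-Z_{m-1}^{r-1})(Z_N-Z_{m-1}).
\]
Since $Z_m$ is $\F_{m-1}$-measurable, $\E Z_N^r\leq r\,\E(Z_N^{r-1}Y)$. Now apply
H\"older's inequality.
\end{proof}

Let $Qf=(\sum_{n\geq1}\E_{n-1}|D_nf|^2)^{1/2}$ be the conditional square function.
The next theorem extends Doob's inequality and the Burkholder--Rosenthal
inequality \cite{Bu} to the operators $P_n$.

\begin{thm}\label{thm:rosenthal}
Assume \eqref{eq:RH}. For $f\in L^p$ and $g\in S_N\cap L^p$,
\begin{gather}
 \|Qf\|_p\lesssim\|f\|_p,\label{eq:Q}\\
 \big\|\sup_n|P_nf|\big\|_p+\Big(\sum_n\|D_nf\|_p^p\Big)^{1/p}\lesssim\Lambda\|f\|_p,
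 \label{eq:jumps}\\
 \|g\|_p\lesssim\Lambda^p\|Qg\|_p+\Lambda^{p-1}\Big(\sum_n\|D_ng\|_p^p\Big)^{1/p}.
 \label{eq:rosenthal}
\end{gather}
\end{thm}

\begin{proof}
Inequality \eqref{eq:Q} follows from Lemma~\ref{lem:basic} and
Lemma~\ref{lem:garsia}, with $r=p/2$, $X_n=|D_nf|^2$ and $Y=|f|^2$.

\textsc{Part I: proof of \eqref{eq:jumps}.}
Apply Section~\ref{sec:decomp} to $g=P_Nf$ and $b=|f|+\varepsilon$, where
$\varepsilon>0$. Condition \eqref{eq:b} holds by Lemma~\ref{lem:basic}(1). Put
$z^j_n=\one_{\{\tau_j\leq n<\tau_{j+1}\}}g_n$. Each increment $g_n-g_{n-1}$ is the
sum of at most two nonzero increments of the sequences $z^j$. Hence
\[
 V((g_n))^p\lesssim\sum_jV(z^j)^p
 \lesssim\sum_j\big(V(x^j)^p+\one_{\Omega_j}|g_{\tau_j}|^p\big).
\]
By Lemma~\ref{lem:basic}(3),
$\E_{\tau_j}|g_{\tau_j}|^p\leq\Lambda^p(\E_{\tau_j}|f|^2)^{p/2}$ on $\Omega_j$.
Proposition~\ref{prop:decomp} now yields
$\E V((g_n))^p\lesssim\Lambda^p\|b\|_p^p$. Let $\varepsilon\to0$ and $N\to\infty$.

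\textsc{Part II: proof of \eqref{eq:rosenthal}.}
This time take $b=Qg+\varepsilon$, which satisfies \eqref{eq:b}. The function
$G_j=g_{\tau_{j+1}}-g_{\tau_j}$ vanishes off $\Omega_j$. It equals $x^j_N$ on
$\Omega_j\setminus\Omega_{j+1}$, and $x^j_{\tau_{j+1}-1}+D_{\tau_{j+1}}g$ on
$\Omega_{j+1}$. Thus, by \eqref{eq:xj},
\[
 \Gamma^p:=\sum_j\|G_j\|_p^p\lesssim\Lambda^p\|b\|_p^p+\sum_{n\geq1}\|D_ng\|_p^p.
\]
Lemma~\ref{lem:basic}(3) and \eqref{eq:sparse} with $h=g$ give
\[
 \sum_j\E\big(\one_{\Omega_j}|g_{\tau_j}|^p\big)\lesssim\Lambda^p\|g\|_p^p.
\]
Now sum the inequalities
\[
 |g_{\tau_{j+1}}|^p-|g_{\tau_j}|^p\leq C_p\big(|G_j||g_{\tau_j}|^{p-1}+|G_j|^p\big)
\]
over $j$, integrate and use H\"older's inequality. The result is
\[
 \|g\|_p^p\leq\|D_0g\|_p^p+C_p\Gamma\Lambda^{p-1}\|g\|_p^{p-1}+C_p\Gamma^p.
\]
Since $\|g\|_p<\infty$, Young's inequality gives
$\|g\|_p\lesssim\|D_0g\|_p+\Lambda^{p-1}\Gamma$. Let $\varepsilon\to0$.
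\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in L^p$ and $g=\sum_{n\leq N}\pm D_nf$. Then $g\in S_N\cap L^p$, $Qg\leq Qf$
and $|D_ng|\leq|D_nf|$. Inserting \eqref{eq:Q} and \eqref{eq:jumps} into
\eqref{eq:rosenthal} gives $\|g\|_p\lesssim\Lambda^p\|f\|_p$. Optimality is proved
in Example~\ref{ex:sharp1}.

For item (2), note that $\|P_n:L^p\to L^p\|\leq\beta_p$. It remains to derive
\eqref{eq:RH} from \eqref{eq:L1L2} and a bound $\|P_n:L^p\to L^p\|\leq K$. By
duality and \eqref{eq:commute}, $\E_n|P_nh|^{p'}\leq K^{p'}\E_n|h|^{p'}$ for
bounded $h$. For $s\in S$, Lemma~\ref{lem:basic}(3) therefore gives
\[
 |\E_n(s\bar h)|=|\E_n(s\overline{P_nh})|
 \leq L(\E_n|s|^2)^{1/2}\,\E_n|P_nh|
 \leq KL(\E_n|s|^2)^{1/2}(\E_n|h|^{p'})^{1/p'}.
\]
Choose $h=|s|^{p-2}s\one_{\{|s|\leq c\}}$ and let $c\to\infty$. This proves
\eqref{eq:RH} with $\Lambda=KL$.
\end{proof}

\section{Binary filtrations and democracy}\label{sec:binary}

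In this section $(\F_n)$ is binary and \eqref{eq:RH} holds. Put $\alpha_0=1$ and
$\alpha_n=|A_n'|^{1/p-1/2}$ for $n\geq1$. If $n\geq1$ and
$d\in S_n\ominus S_{n-1}$, then $\one_{\Omega\setminus A_n}d\in S_{n-1}$ is
orthogonal to $d$. Hence $d$ vanishes off $A_n$, and
\begin{equation}\label{eq:local}
 \E_{n-1}|d|^2=|A_n|^{-1}\|d\|_2^2\,\one_{A_n}.
\end{equation}

\begin{lem}\label{lem:binary}
For $n\geq0$ and $d\in S_n\ominus S_{n-1}$ we have
$\|d\|_p\leq\Lambda\alpha_n\|d\|_2$. For $f\in L^p$,
\begin{equation}\label{eq:coeff}
 \Big(\sum_n\alpha_n^p\|D_nf\|_2^p\Big)^{1/p}\lesssim\Lambda\|f\|_p.
\end{equation}
\end{lem}

\begin{proof}
The first assertion is \eqref{eq:RH} on $\Omega$ if $n=0$. For $n\geq1$ it follows
from \eqref{eq:RH} on $A_n'$ and $A_n''$, because $|A_n'|\leq|A_n''|$. Next we show
that, for $n\geq1$,
\begin{equation}\label{eq:two}
 \alpha_n\|d\|_2\leq2\|d\|_p+2\Lambda\big\|(\E_{n-1}|d|^2)^{1/2}\big\|_p.
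\end{equation}
Let $\eta=\Lambda(|A_n'|/|A_n|)^{1/2-1/p}$.

\textsc{Case 1: $\eta>1/2$.} Then $\alpha_n\leq2\Lambda|A_n|^{1/p-1/2}$, and
\eqref{eq:two} follows from \eqref{eq:local}.

\textsc{Case 2: $\eta\leq1/2$.} For $s\in S$, H\"older's inequality and
\eqref{eq:RH} give $\|s\one_{A_n'}\|_2\leq\eta\|s\one_{A_n}\|_2$, and hence
$\|s\one_{A_n'}\|_2\leq\|s\one_{A_n''}\|_2$. Since $d\perp s$,
\[
 |\langle d,s\one_{A_n''}\rangle|=|\langle d,s\one_{A_n'}\rangle|
 \leq\|d\one_{A_n'}\|_2\|s\one_{A_n''}\|_2.
\]
The function $d\one_{A_n''}$ is an $L^2$-limit of functions $s\one_{A_n''}$, so
$\|d\one_{A_n''}\|_2\leq\|d\one_{A_n'}\|_2$. Therefore
$\alpha_n\|d\|_2\leq2\alpha_n\|d\one_{A_n'}\|_2\leq2\|d\|_p$.

Now apply \eqref{eq:two} to $d=D_nf$ and sum the $p$-th powers. Since
$\sum_{n\geq1}(\E_{n-1}|D_nf|^2)^{p/2}\leq(Qf)^p$ and $\|D_0f\|_2\leq\|f\|_p$,
inequality \eqref{eq:coeff} follows from \eqref{eq:Q} and \eqref{eq:jumps}.
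\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $g=\sum_{n\leq N}T_nD_nf$. By \eqref{eq:local}, $Qg\leq Qf$. By
Lemma~\ref{lem:binary}, $g\in L^p$ and
$(\sum_n\|D_ng\|_p^p)^{1/p}\lesssim\Lambda^2\|f\|_p$. Inequalities
\eqref{eq:rosenthal} and \eqref{eq:Q} give
$\|g\|_p\lesssim\Lambda^{p+1}\|f\|_p$. The case $q=p'$ follows by applying this to
the adjoints $T_n^*$, and \eqref{eq:fine} corresponds to diagonal operators $T_n$.
Optimality is proved in Example~\ref{ex:sharp2}.
\end{proof}

\begin{cor}
If in addition $\dim S=k<\infty$, then for $q\in\{p,p'\}$ and every finite set $M$
of indices,
\[
 \Big\|\sum_{m\in M}\psi_m/\|\psi_m\|_q\Big\|_q\simeq(\card M)^{1/q},
\]
with constants depending on $p$, $\Lambda$ and $k$.
\end{cor}

\begin{proof}
In this proof the constants may depend on $p,\Lambda,k$. Define $n(m)$ by
$\psi_m\in S_{n(m)}\ominus S_{n(m)-1}$, and let
$\nu_n=\card\{m\in M:n(m)=n\}\leq k$. Put
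\[
 g=\sum_{m\in M}\alpha_{n(m)}^{-1}\psi_m,\qquad g'=\sum_{m\in M}\alpha_{n(m)}\psi_m.
\]
By Lemma~\ref{lem:binary}, $\sum_n\|D_ng\|_p^p\lesssim\card M$. By
\eqref{eq:local}, $(Qg)^2=\sum_{n\geq1}\E_{n-1}X_n$ with
$X_n=\nu_n|A_n'|^{-2/p}\one_{A_n'}$. As observed in \cite{GKP}, the sets $A_n'$
containing a given point are nested, and each has at most half the measure of the
previous one. Hence $(\sum_nX_n)^{p/2}\lesssim\sum_nX_n^{p/2}$, and
Lemma~\ref{lem:garsia} gives $\|Qg\|_p^p\lesssim\card M$. So
$\|g\|_p\lesssim(\card M)^{1/p}$ by \eqref{eq:rosenthal}.

H\"older's inequality and \eqref{eq:coeff} give
$|\langle f,g'\rangle|\lesssim(\card M)^{1/p'}\|f\|_p$, that is,
$\|g'\|_{p'}\lesssim(\card M)^{1/p'}$. Since $\langle g,g'\rangle=\card M$, both
upper bounds are equivalences. Taking $\card M=1$ shows that
$\|\psi_m\|_p\simeq\alpha_{n(m)}$ and $\|\psi_m\|_{p'}\simeq\alpha_{n(m)}^{-1}$.
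Theorem~\ref{thm:binary} then allows us to pass to the exact normalizations.
\end{proof}

By the theorem of S.~Konyagin and V.~Temlyakov \cite{KT} that unconditional
democratic bases are greedy, the normalized system is a greedy basis of its closed
span in $L^p$ and in $L^{p'}$.

\section{Optimality of the exponents}\label{sec:sharp}

Let $N$ be a large integer with $\lambda:=N^{1/p}\geq2$, and define $\delta$ by
$\delta^{1/p-1/2}=\lambda$. Then $\delta\leq1/4$. Take
$\Omega=[0,1)\times\{-1,1\}^N$ with the uniform measure, and let $r_1,\dots,r_N$ be
the coordinates of the second factor. Subsets of $[0,1)$ are regarded as subsets of
$\Omega$. Put $A_n=[0,\delta^{n-1})$ for $1\leq n\leq N+1$,
$E_n=A_n\setminus A_{n+1}$ for $n\leq N$, and $E_{N+1}=A_{N+1}$. In step $n\leq N$
we cut $A_n$ into $A_{n+1}$ and $E_n$; later steps bisect intervals. Every atom is
then one of $A_1,\dots,A_N$ or is contained in some $E_j$.

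\begin{example}\label{ex:sharp1}
Let $v=|E_j|^{-1/p}$ on $E_j$ for each $j$, and let $S=\lin\{v\}$. Then
\[
 \int_{E_j}v^p=1,\qquad \tfrac34\lambda^{2-2j}\leq\int_{E_j}v^2\leq\lambda^{2-2j}.
\]
As $\int_{A_n}v^p\leq N+1$ and $\int_{A_n}v^2\gtrsim|A_n|^{1-2/p}$, inequality
\eqref{eq:RH} holds with $\Lambda\simeq\lambda$. For $1\leq n\leq N$ put
\[
 h_n=v(\one_{A_{n+1}}-\theta_n\one_{E_n}),\qquad
 \theta_n=\int_{A_{n+1}}v^2\Big/\int_{E_n}v^2\leq1.
\]
Then $h_n\in S_n\ominus S_{n-1}$ and $\|h_n\|_2\simeq\lambda^{-n}$. On $E_j$, $j\leq N$,
\begin{equation}\label{eq:sumh}
 \sum_{n=1}^Na_nh_n=v\Big(\sum_{n<j}a_n-\theta_ja_j\Big),
\end{equation}
and the same holds on $E_{N+1}$ without the last term. Hence
$\|\sum_n(-1)^nh_n\|_p\lesssim N^{1/p}$, whereas $\|\sum_nh_n\|_p\gtrsim N^{1+1/p}$.
This shows that $\beta_p\gtrsim N\simeq\Lambda^p$.
\end{example}

\begin{example}\label{ex:sharp2}
Let $\phi_n=\delta^{-1/2}$ on $A_{n+1}$ and $\phi_n=1$ elsewhere, and let
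$S=\lin\{v,r_1\phi_1,\dots,r_N\phi_N\}$. On an atom $A_m$ with $m\leq n$, the mean
of $\phi_n^p$ is at most $1+\lambda^p$, while $\phi_n\geq1$. On all other atoms
$\phi_n$ is constant. The spanning functions are orthogonal on every atom, so the
inequalities of Khintchine and Minkowski give \eqref{eq:RH} with
$\Lambda\simeq\lambda$ on all of $S$.

The space $S_n\ominus S_{n-1}$ contains the orthogonal functions $h_n$ and
\[
 h_n'=r_n\phi_n\big(\one_{E_n}-(1-\delta)\one_{A_{n+1}}\big),
 \qquad\|h_n'\|_2\simeq|A_n|^{1/2}.
\]
Choose a local orthonormal system that contains the functions
\[
 \psi_n^\pm=2^{-1/2}\big(h_n/\|h_n\|_2\pm h_n'/\|h_n'\|_2\big),\qquad 1\leq n\leq N.
\]
Let $f=\sum_{n=1}^N|E_n|^{-1/p}r_n\one_{E_n}$. Then $\|f\|_p=N^{1/p}$,
$\langle f,h_n\rangle=0$ and $\langle f,h_n'\rangle=|E_n|^{1-1/p}$. Therefore
\[
 \langle f,\psi_n^+\rangle\psi_n^+-\langle f,\psi_n^-\rangle\psi_n^-=a_nh_n,\qquad
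 a_n=\frac{|E_n|^{1-1/p}}{\|h_n\|_2\|h_n'\|_2}\simeq\lambda.
\]
By \eqref{eq:sumh}, $\|\sum_na_nh_n\|_p\gtrsim\lambda N^{1+1/p}$ for large $N$. This
sum is the average of two sums as in \eqref{eq:fine}. So the constant in
\eqref{eq:fine} is $\gtrsim\lambda N\simeq\Lambda^{p+1}$.
\end{example}

\section{Weighted $L^2$-spaces}\label{sec:weighted}

We now drop \eqref{eq:RH}. The filtration is arbitrary and $\dim S=k<\infty$. Let
$w$ be a weight with $0<w<\infty$ and $S\subset L^2(w)\cap L^2(w^{-1})$, and write
$\|f\|_w^2=\E(w|f|^2)$. Arrange a basis of $S$ as a row vector $v$ and consider the
random $k\times k$ matrices
\[
 W_n=\E_n(v^*v),\qquad X_n=\E_n(wv^*v),\qquad Y_n=\E_n(w^{-1}v^*v).
\]
An $\F_n$-measurable vector $x$ lies a.e.\ in the kernel of any one of them exactly
when $vx=0$ a.e. So they have a common kernel. We denote its orthogonal complement
by $\mathcal R_n$, and all inverses are taken on $\mathcal R_n$. For $f\in L^2$, the
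vector $\xi_n=\E_n(v^*f)$ lies in $\mathcal R_n$, and the normal equations give
\[
 P_nf=va_n,\qquad a_n=W_n^{-1}\xi_n.
\]
This formula also defines $P_nf$ for $f\in L^2(w)$ and for $f\in L^2(w^{-1})$.

\begin{thm}\label{thm:weighted}
Suppose that $\|P_nf\|_w\leq K\|f\|_w$ for all $n$ and all $f\in L^2(w)$. Then, with
an absolute constant $C$,
\begin{equation}\label{eq:wsquare}
 \Big(\sum_n\|D_nf\|_w^2\Big)^{1/2}\leq(CK)^{4k}\|f\|_w,
\end{equation}
and the same inequality holds for $w^{-1}$. Moreover,
$\|\sum_{n\leq N}\pm D_nf\|_w\leq(CK)^{8k}\|f\|_w$.
\end{thm}

\begin{proof}
\textsc{Part I: a matrix condition.}
Test the hypothesis on $f=\one_Aw^{-1}vy$ with $A\in\F_n$ and a constant vector $y$.
This gives $\|X_n^{1/2}W_n^{-1}Y_n^{1/2}\|\leq K$ a.e. The Cauchy--Schwarz inequality
$|y^*W_nx|^2\leq(x^*X_nx)(y^*Y_ny)$ gives $\|Y_n^{-1/2}W_nX_n^{-1/2}\|\leq1$. Hence,
on $\mathcal R_n$,
\begin{equation}\label{eq:matrix}
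 \text{the singular values of }X_n^{1/2}W_n^{-1}Y_n^{1/2}\text{ lie in }[1,K].
\end{equation}
We derive \eqref{eq:wsquare} from \eqref{eq:matrix} alone. Since \eqref{eq:matrix} is
symmetric in $X_n$ and $Y_n$, this also covers $w^{-1}$.

Define $M_n=W_n^{-1}Y_nW_n^{-1}X_n$ on $\mathcal R_n$, and let $M_n$ be the identity on
the kernel. By \eqref{eq:matrix}, all eigenvalues of $M_n$ lie in $[1,K^2]$. Fix
$f\in L^2(w)$, put $a_{-1}=0$ and $M_{-1}=I$, and set
\[
 \rho_n(t)=v(M_n-t)^{-1}a_n.
\]

\textsc{Part II: an estimate for small $t$.}
Let $0<z\leq1/2$. On $H=L^2(w)\times L^2(w^{-1})$ consider the inner product
\[
 [(\phi,\chi),(\phi',\chi')]
 =\E\big(w\phi\overline{\phi'}+w^{-1}\chi\overline{\chi'}
 -z\phi\overline{\chi'}-z\chi\overline{\phi'}\big).
\]
Its quadratic form is at least $\frac12(\|\phi\|_w^2+\|\chi\|_{1/w}^2)$. Put
\[
 x_n=z(M_n-z^2)^{-1}a_n,\qquad y_n=z^{-1}W_n^{-1}X_nx_n,\qquad F_n=(vx_n,vy_n),
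\]
and $F_{-1}=0$. By the definition of $M_n$,
\begin{equation}\label{eq:normal}
 X_nx_n-zW_ny_n=0,\qquad Y_ny_n-zW_nx_n=\xi_n.
\end{equation}
Multiply these equations by $x_n^*$ and $y_n^*$ and add them. This gives
\[
 \tfrac12(x_n^*X_nx_n+y_n^*Y_ny_n)\leq y_n^*\xi_n
 \leq(y_n^*Y_ny_n)^{1/2}\big(\E_n(w|f|^2)\big)^{1/2}.
\]
It follows that $y_n^*\xi_n\leq2\E_n(w|f|^2)$. Hence $F_n\in H$ and
$[F_n,F_n]=\E(y_n^*\xi_n)\leq2\|f\|_w^2$. For $m\leq n$, the vectors $x_m,y_m$ are
$\F_n$-measurable, so \eqref{eq:normal} also yields
\[
 [F_n,F_m]=\E(y_m^*\xi_n)=\E(f\,\overline{vy_m})=[F_m,F_m].
\]
The increments $F_n-F_{n-1}$ are therefore orthogonal, and
$\sum_n\|v(x_n-x_{n-1})\|_w^2\leq4\|f\|_w^2$. With $t=z^2$, this reads
\begin{equation}\label{eq:smallt}
 \sum_n\|\rho_n(t)-\rho_{n-1}(t)\|_w^2\leq4t^{-1}\|f\|_w^2,\qquad0<t\leq1/4.
\end{equation}

\textsc{Part III: extrapolation to $t=\infty$.}
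Fix a point of $\Omega$. The polynomial $q_n(t)=\det(M_n-t)\det(M_{n-1}-t)$ is monic of
degree $2k$, and $|q_n(t)|\leq K^{4k}$ for $0\leq t\leq1$. By Cramer's rule,
\[
 q_n(t)\big(\rho_n(t)-\rho_{n-1}(t)\big)
\]
is a polynomial of degree at most $2k-1$. Since $t\rho_n(t)\to-P_nf$ as $t\to\infty$,
its coefficient of $t^{2k-1}$ is $-D_nf$. Lagrange interpolation at the points
$t_i=i/(8k)$, $1\leq i\leq2k$, gives the pointwise bound
\[
 |D_nf|\leq K^{4k}\sum_{i=1}^{2k}\gamma_i|\rho_n(t_i)-\rho_{n-1}(t_i)|,
 \qquad\gamma_i=\prod_{j\neq i}|t_i-t_j|^{-1}.
\]
Here $\sum_i\gamma_i=(16k)^{2k-1}/(2k-1)!\leq e^{16k}$. Minkowski's inequality and
\eqref{eq:smallt} now prove \eqref{eq:wsquare}.

Finally, let $f\in L^2(w)\cap L^2$ and $h\in L^2(w^{-1})\cap L^2$. Then
\[
 \Big|\Big\langle\sum_{n\leq N}\pm D_nf,h\Big\rangle\Big|
 \leq\sum_n|\langle D_nf,D_nh\rangle|\leq(CK)^{8k}\|f\|_w\|h\|_{1/w}.
\]
Such functions are dense in the respective spaces, so the last assertion follows.
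\end{proof}

\section{Arbitrary finite-dimensional spaces}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\textsc{Part I.}
Assume $\beta_p<\infty$. Let $F=(f_j)$, $G=(P_{n_j}f_j)$ and $N=\max_jn_j$. By the
Marcinkiewicz--Zygmund theorem, $T_\varepsilon=\sum_{n\leq N}\varepsilon_nD_n$ has
norm at most $\beta_p$ on $L^p(\ell^2)$ for all signs $\varepsilon_n$. We have
$G=T_\varepsilon^2G$. Averaging over the signs and using Khintchine's inequality in
$\ell^2$ twice, we get
\begin{align*}
 \|G\|_{L^p(\ell^2)}
 &\lesssim\beta_p\Big\|\Big(\sum_j\sum_{n\leq n_j}|D_nf_j|^2\Big)^{1/2}\Big\|_p\\
 &\leq\beta_p\Big\|\Big(\sum_j\sum_{n\leq N}|D_nf_j|^2\Big)^{1/2}\Big\|_p
 \lesssim\beta_p^2\|F\|_{L^p(\ell^2)}.
\end{align*}

\textsc{Part II.}
Assume $\kappa_p<\infty$ and put $r=(p/2)'$. We construct weights as in \cite{RdF}.
Given $0\leq h\in L^r$, consider on the weakly compact convex set
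$\{u\geq0:\|u\|_r\leq\|h\|_r\}$ the weakly continuous affine functions
\[
 u\mapsto\kappa_p^2\,\E\Big(u\sum_j|f_j|^2\Big)-\E\Big(h\sum_j|P_{n_j}f_j|^2\Big),
\]
indexed by the finite families in \eqref{eq:stein}. They form a convex cone. By
\eqref{eq:stein} and duality, each of them is nonnegative at some point. By the
minimax theorem, they are all nonnegative at a common point $h'$. Thus
$\|h'\|_r\leq\|h\|_r$ and
\[
 \E(h|P_nf|^2)\leq\kappa_p^2\,\E(h'|f|^2),\qquad f\in L^p,\ n\geq0.
\]

Now let $\|h\|_r\leq1$ and $\inf h>0$. Put $h_0=h$, $h_{i+1}=h_i'$ and
$w=\sum_{i\geq0}2^{-i}h_i$. Then $w\geq h$, $\|w\|_r\leq2$ and
$\|P_nf\|_w^2\leq2\kappa_p^2\|f\|_w^2$ for $f\in L^p$. Since $w$ is bounded below,
$L^p\subset L^2(w)\subset L^2\subset L^2(w^{-1})$. By density, the bound for $P_n$
holds on all of $L^2(w)$. Theorem~\ref{thm:weighted} applies with $K=\sqrt2\kappa_p$,
and for $g=\sum_{n\leq N}\pm D_nf$ it gives
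\[
 \E(h|g|^2)\leq\|g\|_w^2\leq(CK)^{16k}\|f\|_w^2\leq2(CK)^{16k}\|f\|_p^2.
\]
The supremum of the left-hand side over all such $h$ is $\|g\|_p^2$.
\end{proof}

\begin{rem}\label{rem:fine}
Let $(\F_n)$ be binary, let $S\subset L^p$ have dimension $k<\infty$, and let $R_m$ be
the partial sum operators of a local orthonormal system. Then \eqref{eq:fine} holds
for the exponent $p$ if and only if \eqref{eq:stein} holds with $(R_m)$ in place of
$(P_n)$. Part~I applies without change. Conversely, Part~II produces weights for
which all $R_m$, and in particular all $P_n$, have norm at most $K$ on $L^2(w)$ and, by
duality, on $L^2(w^{-1})$. If $\psi_m\in S_n\ominus S_{n-1}$, then
$\|\langle f,\psi_m\rangle\psi_m\|_w\leq2K\|D_nf\|_w$, and likewise for $w^{-1}$. Each
$n$ occurs for at most $k$ indices $m$. So \eqref{eq:wsquare} holds, with a larger
constant, for the finer differences, and we conclude by duality as before.
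\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $N\geq1$, let $J_N=[2^{-N},2^{1-N})$, and let $\mathscr D_N$ consist of the dyadic
intervals $I\subset J_N$ with $|I|>2^{-N}|J_N|$. These form $N$ generations. Let
$\mathscr D=\bigcup_N\mathscr D_N$. We obtain $\Omega$ from $[0,1)$, with Lebesgue
measure, by adding a point $e_I$ of mass $|I|$ for each $I\in\mathscr D$. The total
mass is $1+\sum_NN2^{-N}=3$. We do not normalize it, since this has no effect on
operator norms.

For a dyadic interval $I$, put $\tilde I=I\cup\{e_J:J\in\mathscr D,\ J\subset I\}$. We
go through the dyadic intervals in order of decreasing length. If $I\in\mathscr D$, we
first cut $\{e_I\}$ off $\tilde I$. In every case we then cut what is left of
$\tilde I$ into $\tilde I_-$ and $\tilde I_+$, where $I_-$ and $I_+$ are the left and
right halves of $I$. This defines a binary filtration. Let $S=\lin\{s_1,s_2\}$, where
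\[
 s_1(t)=1,\quad s_2(t)=t\quad(t\in[0,1)),\qquad s_1(e_I)=0,\quad s_2(e_I)=|I|.
\]

\textsc{Part I: uniform boundedness.}
On an atom $\{e_I\}$, the operator $P_n$ is the identity. Any other atom $A$ equals
$\tilde I$ or $\tilde I\setminus\{e_I\}$ for some $I$. If $t_I$ is the midpoint of $I$,
the restrictions of $S$ to $A$ have the orthogonal basis
\[
 \one_I,\qquad\ell_A=\one_A(s_2-t_Is_1)/|I|.
\]
We have $|\ell_A|\leq1$. Since $\sum_{J\subset I}|J|^2\leq2|I|^2$, where $J$ runs over
dyadic intervals,
\[
 \tfrac1{12}|I|\leq\|\ell_A\|_2^2\leq\|\ell_A\|_1\leq\tfrac94|I|.
\]
So $P_n$ has norm at most $1+27$ on $L^\infty$. By duality and interpolation, the same
bound holds on every $L^p$.

\textsc{Part II: failure of unconditionality.}
Let $1<q<2$ and $f=\sum_{J\in\mathscr D_N}h_J$, where $h_J=\one_{J_+}-\one_{J_-}$. Then
$f$ vanishes at all the added points, and
\[
 \|f\|_q\leq|J_N|^{1/q-1/2}\|f\|_2=|J_N|^{1/q}N^{1/2}.
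\]
Fix $I\in\mathscr D_N$ and put $A=\tilde I$. We have
$\langle h_J,\ell_A\rangle=|J|^2/(4|I|)$ if $J\subset I$, and
$\langle h_J,\ell_A\rangle=0$ otherwise. Hence $\langle f,\ell_A\rangle\geq|I|/4$. Let
$n$ be the step in which $e_I$ is cut off. Since $\ell_A(e_I)=1$,
\[
 P_{n-1}f(e_I)=\frac{\langle f,\ell_A\rangle}{\|\ell_A\|_2^2}\geq\frac19,
 \qquad P_nf(e_I)=0.
\]
Thus $\max_n|D_nf|\geq1/9$ on $\{e_I:I\in\mathscr D_N\}$, a set of measure $N|J_N|$.
By Jensen's inequality, the average of $|\sum_{n\leq M}\pm D_nf|^q$ over all signs is at
least $\max_{n\leq M}|D_nf|^q$. Taking $M$ large, we obtain
\[
 \beta_q^q\|f\|_q^q\geq9^{-q}N|J_N|,\qquad\text{and so}\qquad\beta_q\geq\tfrac19N^{1/q-1/2}.
\]
As $N$ is arbitrary, $\beta_q=\beta_{q'}=\infty$.
\end{proof}

\begin{rem}\label{rem:one}
Dimension two is the smallest possible in Theorem~\ref{thm:counter}. If
$S=\lin\{v\}$, then $P_nf=v\,\E^\nu(f/v\mid\F_n)$, where $d\nu=|v|^2d\mathbb P$. Uniform
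boundedness of $(P_n)$ on $L^p$ is then the martingale $A_p$ condition for the weight
$|v|^{p-2}$ with respect to $\nu$. For atomic filtrations, martingale transforms are
bounded on the weighted $L^p$-space under this condition, by the results of C.~Thiele,
S.~Treil and A.~Volberg \cite{TTV} and of M.~Lacey \cite{La}.
\end{rem}

\end{document}
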